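\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[An explicit non-manifold limit of tori]{On an explicit non-manifold limit of tori with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq k\geq 4$. We give a short proof of Zhou's theorem that metrics on $T^n$ with a uniform lower Ricci bound and a uniform diameter bound can converge to a $k$-dimensional space which is not a topological manifold. The proof rests on one closed formula, of Eguchi-Hanson type, for a family of metrics with $\Ric\geq 0$ on a plane bundle over $\mathbb{R}P^2$.
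\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Bru\`e-Naber-Semola \cite{bns} says that tori with bounded diameter and sectional curvature bounded below can only converge to a topological torus. (One of the results used in their proof has been repaired by Zamora \cite{zamora}.) They asked whether a bound on the Ricci curvature is enough.

\begin{question}[\cite{bns}]\label{question}
Suppose that Riemannian manifolds homeomorphic to $T^n$, with $\Ric\geq -(n-1)$ and uniformly bounded diameter, converge in the Gromov-Hausdorff sense to a space of rectifiable dimension $k$. Must this space be a topological $k$-torus?
\end{question}

The answer is yes for $n=3$ \cite{bns}. Zhou \cite{zhou1} showed that it is no whenever $k\geq 4$, and the purpose of this note is to give a simpler proof of that result.

\begin{thm}[{Zhou \cite[Theorem 1.1]{zhou1}}]\label{thmmain}
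For all $n\geq k\geq 4$ there are a constant $D>0$ and smooth metrics $g_i$ on $T^n$, with $\Ric_{g_i}\geq -(n-1)$ and $\diam(T^n,g_i)\leq D$, whose Gromov-Hausdorff limit has rectifiable dimension $k$ and is not a topological manifold.
\end{thm}

\begin{rmk}
As in \cite{zhou1}, the limit is a topological orbifold. Near each singular point, our limit is isometric to $C(\mathbb{S}^3_{1/2}/Q_8)\times\mathbb{R}^{k-4}$, where $\mathbb{S}^3_{1/2}$ is the round sphere of radius $\frac12$ and $Q_8$ is the quaternion group.
\end{rmk}

The plan of the proof is Zhou's: shrink an embedded $\mathbb{R}P^2\subset T^4$ to a point, through metrics which are built from Berger spheres near $\mathbb{R}P^2$, and then multiply by flat tori. The difficulty is to keep the Ricci curvature bounded below while shrinking. For this, Zhou constructs a metric with $\Ric\geq0$ on the normal bundle which is exactly conical outside a compact set. Its warping functions are double integrals of a specially chosen bump function, its curvature is estimated separately on four intervals, and its rescalings are carried to the torus by a family of diffeomorphisms. In \cite{zhou2}, Zhou goes on to treat all spherical space forms $\mathbb{S}^3/\Gamma$, by a more elaborate surgery.

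An exactly conical end is not needed. It is enough to have a family of metrics with $\Ric\geq 0$ which, away from $\mathbb{R}P^2$, tends smoothly to a cone, and such a family can be written down. In Section \ref{sectionformula} we describe a Euclidean plane bundle $N\to\mathbb{R}P^2$ with a connection. Let $s$ be the fiber norm, and let $h$ and $v$ be the horizontal and vertical parts of the usual metric on the total space. Everything then follows from the next statement.

\begin{prop}\label{propformula}
For every $\epsilon>0$,
\begin{equation}\label{formula}
g_\epsilon=(s^2+\epsilon)^{1/8}\,h+\tfrac14\,(s^2+\epsilon)^{-7/8}\,v
\end{equation}
is a smooth Riemannian metric on $N$ with $\Ric_{g_\epsilon}\geq0$. For $\epsilon=0$, the same formula defines on $\{s>0\}$ the metric of the cone $C(\mathbb{S}^3_{1/2}/Q_8)$.
\end{prop}

Smoothness along $\mathbb{R}P^2$ is visible from \eqref{formula}, and the Ricci tensor is computed exactly, with no small constants and no division into cases. Since all the $g_\epsilon$ live on the same manifold, one fixed cut-off function transplants them to the torus.

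The model for \eqref{formula} is the Eguchi-Hanson metric \cite{eh, calabi}, which in the same notation is $(s^2+\epsilon)^{1/2}h+(s^2+\epsilon)^{-1/2}v$ on $TS^2$. Weights of this kind also appear in the metrics of Bryant-Salamon \cite{bs}, and Albuquerque \cite{alb} studies general radial weights on vector bundles. Our contribution is the choice of weights in \eqref{formula} and the resulting shortening of the argument.

Section \ref{sectionformula} contains the proof of Proposition \ref{propformula}, and Section \ref{sectiontorus} that of Theorem \ref{thmmain}. No result of \cite{zhou1, zhou2} is used.

\section{\texorpdfstring{$C(\mathbb{S}^3/Q_8)$}{The cone} has an explicit smoothing}
\label{sectionformula}

Let $\mathcal{S}\cong\mathbb{R}^5$ be the space of traceless symmetric real $3\times3$ matrices, with $|A|^2=\frac12\tr A^2$, and put
$$N=\{(\ell,A)\in\mathbb{R}P^2\times\mathcal{S} : A|_\ell=0\},\qquad s=|A|,\qquad P=\{s=0\}\cong\mathbb{R}P^2 .$$
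This is a plane bundle over $\mathbb{R}P^2$. Its fiber $N_\ell$ consists of the traceless symmetric endomorphisms of the plane $\ell^\perp$, and such an endomorphism has eigenvalues $\pm s$. The following lemma is the classical description of a neighborhood of the Veronese surface in $\mathbb{S}^4$; compare \cite{gz}.

\begin{lmm}\label{lmmembedding}
The set $U=\{s<3\}\subset N$ is diffeomorphic to an open subset of $\mathbb{R}^4$.
\end{lmm}

\begin{proof}
Let $\Pi_\ell$ be the orthogonal projection of $\mathbb{R}^3$ onto $\ell$. For $t>0$, the matrix $B=t(3\Pi_\ell-I+A)$ has the eigenvalue $2t$ on $\ell$ and the eigenvalues $t(-1\pm s)$ on $\ell^\perp$. So $(t,\ell,A)\mapsto B$ is a bijection from $(0,\infty)\times U$ onto the open cone $\Omega\subset\mathcal{S}$ of matrices whose largest eigenvalue is simple. Its inverse is smooth, because a simple eigenvalue and its eigenline depend smoothly on the matrix. Thus $U\cong\Omega\cap\mathbb{S}^4$. This open set is not all of $\mathbb{S}^4$, as $\mathrm{diag}(1,1,-2)\notin\Omega$.
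\end{proof}

We now define the two tensors in \eqref{formula}. Let $h$ be the pull-back to $N$ of the metric of curvature $1$ on $\mathbb{R}P^2$. Regarding $A$ as a map $N\to\mathcal{S}$, let $v=|(dA)^\top|^2$, where $\top$ is the orthogonal projection $\mathcal{S}\to N_\ell$. Both tensors are smooth and nonnegative on all of $N$. The kernel of $h$ is the tangent space of the fiber, and there $v$ is the Euclidean metric. Hence $h+v$ is positive definite.

To compute, we use polar coordinates. Write $u_1,u_2,u_3$ for the columns of $u\in SO(3)$. The left-invariant forms
$$\theta_1=\langle du_2,u_3\rangle,\qquad \theta_2=\langle du_3,u_1\rangle,\qquad \theta_3=\langle du_1,u_2\rangle$$
are dual to the standard frame $X_1,X_2,X_3$, which satisfies $[X_1,X_2]=X_3$ and its cyclic permutations. For $\ell=\mathbb{R}u_1$, the matrices $E=u_2u_2^T-u_3u_3^T$ and $F=u_2u_3^T+u_3u_2^T$ form an orthonormal basis of $N_\ell$. By the spectral theorem, the map $(s,u)\mapsto(\mathbb{R}u_1,sE)$ identifies
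$$N\setminus P=(0,\infty)\times SO(3)/\Gamma=(0,\infty)\times\mathbb{S}^3/Q_8 ,$$
where $\Gamma$ is the group of the four diagonal matrices in $SO(3)$, whose preimage in $\mathbb{S}^3$ is $Q_8$. Since $du_1=\theta_3u_2-\theta_2u_3$, $\langle dE,E\rangle=0$ and $\langle dE,F\rangle=u_2^T(dE)u_3=2\theta_1$, we get
\begin{equation}\label{polar}
h=\theta_2^2+\theta_3^2,\qquad v=ds^2+4s^2\theta_1^2 .
\end{equation}
Fix $\epsilon\geq 0$, and set
$$b=(s^2+\epsilon)^{1/16},\qquad \phi=s\,(s^2+\epsilon)^{-1/2},\qquad a=b\phi,\qquad dr=\tfrac12(s^2+\epsilon)^{-7/16}ds .$$
Then \eqref{formula} becomes
\begin{equation}\label{berger}
g_\epsilon=dr^2+\gamma_r,\qquad \gamma_r=a^2\theta_1^2+b^2(\theta_2^2+\theta_3^2).
\end{equation}

\begin{lmm}\label{lmmricci}
The Ricci tensor of \eqref{berger} is diagonal in the frame $\partial_r,X_1,X_2,X_3$, with eigenvalues
$$R_0=\frac{6(1-\phi^2)}{b^2},\qquad R_1=\frac{48-45\phi^2}{8b^2},\qquad R_2=R_3=\frac{3\phi^2}{8b^2}.$$
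\end{lmm}

\begin{proof}
We work on $(0,\infty)\times SO(3)$ and, by left invariance, at a point $(s,I)$. Conjugation by a nontrivial element of $\Gamma$ is an isometry which fixes this point, $\partial_r$ and one of the $X_j$, and reverses the other two. All three choices of $j$ occur, so the off-diagonal entries of $\Ric$ vanish.

Two standard formulas give the diagonal entries. The first is Milnor's \cite[Theorem 4.3]{milnor}: if a left-invariant orthonormal frame on a $3$-dimensional Lie group satisfies $[e_2,e_3]=\lambda_1e_1$, $[e_3,e_1]=\lambda_2e_2$, $[e_1,e_2]=\lambda_3e_3$, then its Ricci curvatures are $2\mu_2\mu_3$, $2\mu_3\mu_1$, $2\mu_1\mu_2$, where $\mu_j=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_j$. For $\gamma_r$ we have $b\lambda_1=\phi$ and $b\lambda_2=b\lambda_3=\phi^{-1}$, so $b^2\Ric_{\gamma_r}$ has the eigenvalues $\frac12\phi^2$, $1-\frac12\phi^2$, $1-\frac12\phi^2$.

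The second is the traced form of the Riccati and Gauss equations \cite[Section 3.2]{petersen}. With $'=d/dr$ and $S=\frac12\gamma_r^{-1}\gamma_r'$, it reads
$$\Ric(\partial_r,\partial_r)=-\tr(S'+S^2),\qquad \Ric=\Ric_{\gamma_r}-S'-(\tr S)S\quad\text{along the level sets of } r.$$
Here $S=\mathrm{diag}(a'/a,\,b'/b,\,b'/b)$, and therefore
\begin{equation}\label{general}
\begin{aligned}
b^2R_0&=-\frac{b^2a''}{a}-2bb'',\\
b^2R_1&=\frac{\phi^2}{2}-\frac{b^2a''}{a}-2\,\frac{ba'b'}{a},\\
b^2R_2=b^2R_3&=1-\frac{\phi^2}{2}-bb''-\frac{ba'b'}{a}-(b')^2 .
\end{aligned}
\end{equation}
From $d/dr=2(s^2+\epsilon)^{7/16}\,d/ds$ we find
$$b'=\tfrac14\phi,\qquad b\phi'=2(1-\phi^2),\qquad a'=b'\phi+b\phi'=2-\tfrac74\phi^2 ,$$
and so
$$\frac{b^2a''}{a}=-7(1-\phi^2),\qquad bb''=\frac{1-\phi^2}{2},\qquad \frac{ba'b'}{a}=\frac12-\frac{7\phi^2}{16},\qquad (b')^2=\frac{\phi^2}{16}.$$
Substituting these four values into \eqref{general} gives the lemma.
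\end{proof}

\begin{proof}[Proof of Proposition \ref{propformula}]
For $\epsilon>0$, both weights in \eqref{formula} are smooth positive functions on $N$, so $g_\epsilon$ is a smooth metric. As $\phi^2\leq1$, Lemma \ref{lmmricci} gives $\Ric_{g_\epsilon}\geq0$ on $N\setminus P$, and by continuity on $N$.

For $\epsilon=0$ we may take $r=4s^{1/8}$, and then $a=b=r/4$. Thus $g_0=dr^2+\frac{r^2}{16}(\theta_1^2+\theta_2^2+\theta_3^2)$. The metric $\theta_1^2+\theta_2^2+\theta_3^2$ lifts to the round $3$-sphere of radius $2$, so this is the cone over $\mathbb{S}^3_{1/2}/Q_8$.
\end{proof}

\begin{rmk}
To see where the exponent comes from, consider $(s^2+\epsilon)^{\alpha}h+\frac14(s^2+\epsilon)^{\alpha-1}v$. Every $\alpha>0$ gives a cone at $\epsilon=0$. For $\epsilon>0$, the last line of \eqref{general} tends to $1-8\alpha$ at $P$. So $\frac18$ is the largest exponent for which $\Ric\geq0$ can hold.
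\end{rmk}

\section{A family of metrics on the torus}
\label{sectiontorus}

We begin with dimension $4$. By Lemma \ref{lmmembedding}, we may regard $U=\{s<3\}$ as an open subset of a coordinate ball in $T^4$. Let $X=T^4/P$ be the space obtained by collapsing $P$ to a point $o$.

\begin{prop}\label{propT4}
There are a constant $\Lambda>0$ and smooth metrics $G_\epsilon$ on $T^4$, $0<\epsilon\leq1$, with $\Ric_{G_\epsilon}\geq-\Lambda$, which converge in the Gromov-Hausdorff sense as $\epsilon\to0$ to a compact metric space $(X,d_0)$. This space is a smooth Riemannian $4$-manifold away from $o$, and near $o$ it is isometric to a neighborhood of the vertex of $C(\mathbb{S}^3_{1/2}/Q_8)$.
\end{prop}

\begin{proof}
Write $K_\delta=\{s\leq\delta\}$. Choose a smooth function $\chi:T^4\to[0,1]$ which equals $1$ on $K_1$ and is supported in $K_2$, and put
$$G_\epsilon=\chi\,g_\epsilon+(1-\chi)\,g_{T^4},\qquad 0\leq\epsilon\leq1,$$
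where $g_{T^m}$ denotes a fixed flat metric on $T^m$. For $\epsilon>0$ this is a smooth metric on $T^4$, with $\Ric\geq0$ on $K_1$. Away from $P$, the tensor $G_\epsilon(x)$ is positive definite and jointly smooth in $(\epsilon,x)$, up to and including $\epsilon=0$. Its curvature is therefore bounded on the compact set $[0,1]\times(T^4\setminus\{s<1\})$. This gives $\Lambda$.

The metric $G_0$ is smooth on $T^4\setminus P$, and by Proposition \ref{propformula} it makes $K_1/P$ a truncated cone with vertex $o$. So it induces a length distance $d_0$ on $X$ with the stated properties. We also write $d_0$ for the pull-back of this distance to $T^4$, and $d_\epsilon$ for the distance of $G_\epsilon$. It suffices to show that $d_\epsilon\to d_0$ uniformly, since the distortion of the surjection $T^4\to X$ then tends to $0$.

Fix $\delta\in(0,1)$ and let $0\leq\epsilon\leq\delta^2$. A radial segment in $K_\delta$ has $G_\epsilon$-length at most $\int_0^\delta\frac12s^{-7/8}ds=4\delta^{1/8}$, and $P$ has intrinsic diameter $\frac\pi2\epsilon^{1/16}\leq2\delta^{1/8}$. So any two points of $K_\delta$ are joined in $K_\delta$ (in $K_\delta/P$ if $\epsilon=0$) by a path of length at most $10\delta^{1/8}$. Outside $\{s<\delta\}$, lengths measured by $G_\epsilon$ and by $G_0$ differ by a factor at most $1+\delta$ once $\epsilon$ is small. Now take a shortest path for one of the two metrics. If it meets $K_\delta$, replace the part between its first and last points in $K_\delta$ by a path of length at most $10\delta^{1/8}$ for the other metric. For all small $\epsilon$, this yields
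$$d_\epsilon\leq(1+\delta)\,d_0+10\delta^{1/8},\qquad d_0\leq(1+\delta)\,d_\epsilon+10\delta^{1/8}.$$
Since $d_0$ is bounded and $\delta$ is arbitrary, $d_\epsilon\to d_0$ uniformly.
\end{proof}

The general case is obtained by taking products.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Multiplying all the $G_\epsilon$ by one constant, we may assume that $\Lambda=1$. On $T^n=T^4\times T^{k-4}\times T^{n-k}$, take as the $i$-th metric
$$G_{1/i}+g_{T^{k-4}}+i^{-2}g_{T^{n-k}} .$$
These metrics have $\Ric\geq-1\geq-(n-1)$. They converge to the compact space $Z=X\times T^{k-4}$, and in particular their diameters are bounded.

The rectifiable dimension of $Z$ is the unique integer $m$ such that the tangent cone is $\mathbb{R}^m$ at almost every point for the renormalized limit measure \cite{cn}. The complement of $\{o\}\times T^{k-4}$ is a smooth Riemannian $k$-manifold. Being open and nonempty, it has positive measure by the Bishop-Gromov inequality. Hence $m=k$.

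Finally, let $z\in\{o\}\times T^{k-4}$ and $C=C(\mathbb{S}^3/Q_8)$. A neighborhood of $z$ is homeomorphic to $C\times\mathbb{R}^{k-4}$. Excision, the K\"unneth formula and the contractibility of $C$ give, with integer coefficients,
$$H_{k-2}(Z,Z\setminus\{z\})\cong H_2(C,C\setminus\{o\})\cong H_1(\mathbb{S}^3/Q_8)\cong Q_8/[Q_8,Q_8]\cong(\mathbb{Z}/2)^2 .$$
Every local homology group of a topological manifold, with or without boundary, is $0$ or $\mathbb{Z}$. So $Z$ is not a topological manifold.
\end{proof}

\begin{rmk}
The same formula recovers the local version of the theorem, \cite[Proposition 1.1]{zhou1}, in which the metrics live on $\mathbb{R}^n$ and are Euclidean outside $B_1(0)$. Embed $U\times\mathbb{S}^{n-4}\subset\mathbb{R}^4\times\mathbb{S}^{n-4}$ as an open subset of $B_1(0)$, and use
$$\chi\,(g_\epsilon+g_{\mathbb{S}^{n-4}})+(1-\chi)\,g_{\rm Euc}.$$
The Ricci bound follows as before. There is a $c>0$, independent of $\epsilon\in[0,1]$, such that every arc shorter than $c$ either lies in $K_1\times\mathbb{S}^{n-4}$ or avoids $K_{1/2}\times\mathbb{S}^{n-4}$. The first set is a Riemannian product, and its intrinsic distances converge uniformly by the last paragraph of the proof of Proposition \ref{propT4}, applied to $K_1$. Outside the second set, the metric tensors converge uniformly. A path of length at most $L$ splits into at most $L/c+1$ such arcs, so the distances converge uniformly on bounded sets. Thus the diameter of $B_1(0)$ stays bounded, and the pointed limit is $\mathbb{R}^n$ with each $P\times\{y\}$ collapsed to a point. Its singular points have neighborhoods homeomorphic to $C\times\mathbb{R}^{n-4}$, so it is a topological orbifold and not a manifold.
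\end{rmk}

\end{document}
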